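# Fractional Brownian motion with Hurst index $H=0$ and Wigner matrices with finite variance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fyodorov, Khoruzhenko and Simm proved that the logarithm of the GUE characteristic polynomial, viewed on the scale $1/d_N$ with $1\ll d_N\ll N/\log N$, converges to a regularized fractional Brownian motion with Hurst index zero. We consider real and complex Wigner matrices whose entries $\xi$ are only assumed to have finite variance, on the whole range $1\ll d_N\ll N$. We prove that the same limit appears whenever $\mathbb E\min(|\xi|^4,N^2)=o(d_N^2)$. This condition is necessary and sufficient for the mesoscopic central limit theorem for the trace of the resolvent. At the threshold, an independent Gaussian linear drift is added to the limit. For entries with tail index $\alpha\in(2,4)$ the threshold is $d_N\asymp N^{1-\alpha/4}$.

**Keywords.** Wigner matrices, mesoscopic regime, heavy tails, fractional Brownian motion.

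## 1. Introduction

Let $\mathcal H$ be an $N\times N$ Hermitian matrix with entries $h_{jl}=\xi_{jl}/\sqrt N$, where the $\xi_{jl}$, $j\le l$, are independent. Above the diagonal they are copies of a fixed random variable $\xi$ with
$$\mathbb E\xi=0,\qquad \mathbb E|\xi|^2=1,$$
which either is real ($\beta=1$) or satisfies $\mathbb E\xi^2=0$ ($\beta=2$). On the diagonal they are copies of a fixed real centred variable with finite variance. We call $\mathcal H$ a *Wigner matrix* and assume nothing further about its entries. Its eigenvalues follow the semicircle law on $[-2,2]$; see [2, Theorem 2.5].

Fix $x_0\in(-2,2)$ and $\eta>0$. We study the process
$$W_N(\tau)=-\log\Big|\det\Big(\mathcal H-x_0-\frac{i\eta-\tau}{d_N}\Big)\Big|+\log\Big|\det\Big(\mathcal H-x_0-\frac{i\eta}{d_N}\Big)\Big|,\qquad\tau\in\mathbb R,$$
and its centred version $\tilde W_N=W_N-\mathbb EW_N$, on the mesoscopic scales
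$$d_N\to\infty,\qquad d_N=o(N).\tag{1.1}$$
The relevant limit was introduced by Fyodorov, Khoruzhenko and Simm [12].

**Definition.** The regularized fractional Brownian motion with Hurst index zero is the centred Gaussian process $B_0^{(\eta)}$ with stationary increments and $\operatorname{Var}B_0^{(\eta)}(\tau)=\frac12\log(1+\tau^2/4\eta^2)$.

The main result of [12], Theorem 2.2 there, concerns the Gaussian Unitary Ensemble (GUE). It states that the finite-dimensional distributions of $\tilde W_N$ converge to those of $B_0^{(\eta)}$ if $d_N\to\infty$ and $d_N=o(N/\log N)$. (The spectrum in [12] is $[-1,1]$, which only rescales $x_0$ and $d_N$.)

Much is now known about the universality of this limit. Lambert [16] obtained it for other unitary invariant ensembles. Mesoscopic central limit theorems for $\beta$-ensembles were proved by Bekerman and Lodhia [3] on power scales and by Peilen [20] on arbitrary mesoscopic scales. For Wigner matrices, following early work of Boutet de Monvel and Khorunzhy [6], Lodhia and Simm [19] treated $d_N=N^\gamma$ with $\gamma<1/3$. He and Knowles [14] then proved the central limit theorem for the resolvent and for linear statistics for all $\gamma\in(0,1)$, assuming $4+\varepsilon$ moments. Later work covers further observables and models [8, 17, 21], most recently matrices with correlated entries [11]. To our knowledge, all of these results on Wigner matrices and their generalizations need more than four moments, and they stay a power of $N$ away from the microscopic scale. The macroscopic theorem of [12], which we do not consider, was improved in [9].

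Without a fourth moment the picture changes. Suppose that $\xi$ has tail index $\alpha\in(2,4)$. Benaych-Georges and Maltsev [5] showed that macroscopic linear statistics then fluctuate on the order $N^{1-\alpha/4}$, with a covariance that was evaluated by Lodhia and Maltsev [18]. On the other hand, Aggarwal [1] showed that the microscopic bulk statistics remain universal as long as $2+\varepsilon$ moments exist. A transition should therefore take place in between. He [13] found one for sparse random matrices, whose entries are all polynomially small with high probability. Here, by contrast, many entries of $\mathcal H$ may be of order one or larger.

This raises the question of exactly which entry distributions and which scales lead to the universal limit. We answer it in terms of the truncated fourth moment
$$v_N=\mathbb E\min(|\xi|^4,N^2).$$

## 2. Main results

Convergence of processes always means convergence in law for the topology of locally uniform convergence.

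### 2.1. Universal regime

**Theorem 2.1.** *Let $\mathcal H$ be a Wigner matrix, $x_0\in(-2,2)$ and $\eta>0$. Assume (1.1) and*
$$v_N=o(d_N^2).\tag{2.1}$$
*Then $\tilde W_N\Rightarrow\sqrt{2/\beta}\,B_0^{(\eta)}$.*

If $\mathbb E|\xi|^4<\infty$, then (2.1) is automatic and every scale (1.1) is allowed. In particular, the logarithm in the hypothesis of [12] is not needed. If $\mathbb E|\xi|^\alpha<\infty$ for some $\alpha\in[2,4)$, dominated convergence gives (2.1) for $d_N\ge cN^{1-\alpha/4}$. Thus finite variance alone suffices for $c\sqrt N\le d_N\ll N$.

The sharpness of (2.1) is best seen on the logarithmic derivative of the characteristic polynomial. Let $G(z)=(\mathcal H-z)^{-1}$, write $X^\circ=X-\mathbb EX$, and for $w$ in the upper half-plane $\mathbb C_+$ put
$$S_N(w)=\frac1{d_N}\Big(\operatorname{Tr}G\big(x_0+\tfrac w{d_N}\big)\Big)^\circ,\qquad\text{so that}\qquad \tilde W_N(\tau)=-\int_0^\tau\operatorname{Re}S_N(i\eta-s)\,ds.\tag{2.2}$$
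Let $S$ be the centred Gaussian analytic function on $\mathbb C_+$ with
$$\mathbb ES(w)S(w')=0,\qquad \mathbb ES(w)\overline{S(w')}=\mathcal C(w,w'):=-\frac{2}{\beta(w-\overline{w'})^2}.$$

**Theorem 2.2.** *Let $\mathcal H$ be a Wigner matrix, let $x_0\in(-2,2)$, and assume (1.1). Then $S_N\Rightarrow S$ if and only if (2.1) holds. In that case, for every real $f\in C_c^2(\mathbb R)$, the statistic $\big(\operatorname{Tr}f(d_N(\mathcal H-x_0))\big)^\circ$ converges in law to a centred Gaussian with variance*
$$\frac1{2\beta\pi^2}\iint\Big(\frac{f(x)-f(x')}{x-x'}\Big)^2dx\,dx'.$$

In particular, $S_N\Rightarrow S$ on all mesoscopic scales if and only if $\mathbb E|\xi|^4<\infty$.

### 2.2. Critical and heavy-tailed regimes

To describe $\tilde W_N$ at and beyond the threshold, put
$$s_N^2=\binom N2\operatorname{Var}\Big(\frac{x_0\,a}{(1+a)^2-x_0^2a}\Big),\qquad a=\frac{|\xi|^2}N.$$
Note that $s_N^2\le Cv_N$.

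**Theorem 2.3.** *Let $\mathcal H$ be a Wigner matrix, $x_0\in(-2,2)$ and $\eta>0$, and assume (1.1). Let $\mathcal N$ be a standard Gaussian independent of $B_0^{(\eta)}$.*

*(i) If $v_N=O(d_N^2)$ and $s_N/d_N\to s$, then $\tilde W_N(\tau)\Rightarrow\sqrt{2/\beta}\,B_0^{(\eta)}(\tau)+s\tau\mathcal N$.*

*(ii) If $v_N=O(s_N^2)$ and $s_N/d_N\to\infty$, then $(d_N/s_N)\tilde W_N(\tau)\Rightarrow\tau\mathcal N$.*

**Remark 2.4.** Suppose that $\mathbb P(|\xi|>t)\sim ct^{-\alpha}$ with $2<\alpha<4$. Integration by parts and dominated convergence give $v_N\asymp N^{2-\alpha/2}$ and
$$\frac{s_N^2}{N^{2-\alpha/2}}\to\frac{c\alpha x_0^2}4\int_0^\infty\frac{u^{1-\alpha/2}\,du}{((1+u)^2-x_0^2u)^2}.$$
For $x_0\neq0$ the theorems therefore describe $\tilde W_N$ on every mesoscopic scale, and the conclusion of Theorem 2.1 holds exactly when $d_N\gg N^{1-\alpha/4}$. At $x_0=0$ the drift affects only the argument of the determinant. We do not determine the threshold for the modulus at that point.

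The proofs face two difficulties. First, the usual local semicircle laws need more than two moments, so we prove one under finite variance, down to the scale $1/N$. Second, large entries make the self-consistent equation depend on the whole empirical distribution of the $G_{jj}$, and not only on their mean. We control that distribution through its Laplace transform, using second moments only.

Several ingredients are borrowed. The Bessel representation in Section 3.3 was used on the macroscopic scale in [15, 24, 4]. Lemma 3.4 is a second-moment form of fluctuation averaging; see [10]. Computing a characteristic function by removing one row follows [23]. The descent through scales in Appendix A is in the spirit of [7], and small ball estimates like the one used there appear in [22]. The idea of isolating the indices joined by large entries comes from [1].

Section 3 splits the fluctuations of $\operatorname{Tr}G$ into a universal part and a sum of independent variables. Section 4 finds their joint law and proves the three theorems. Two technical estimates are proved in Appendices A and B.

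## 3. Decomposition of the trace of the resolvent

In this section we assume (1.1) but not (2.1). Write $d=d_N$, $v=v_N$ and
$$\theta=\frac dN,\qquad\Lambda=\frac{d+\sqrt v}N,\qquad\epsilon=\mathbb E\big[|\xi|^2\min(1,|\xi|/\sqrt N)\big].$$
Then $v/N\le\epsilon\to0$.

We take $z=x_0+w/d$ and $y=\operatorname{Im}z$. Both $x_0$ and $w$ may vary with $N$ in compact subsets of $(-2,2)$ and $\mathbb C_+$, so all estimates are locally uniform. A dot denotes $\partial_w$. By Cauchy's formula, $L^p$ estimates for holomorphic functions of $w$ pass to their derivatives.

We write $X=o_2(a)$ if $\|X\|_2=o(a)$. An event holds *with overwhelming probability* (w.o.p.) if its complement has probability $O(\theta^\infty)$, that is, $O(\theta^n)$ for every $n$. Such a complement contributes $O(\theta^\infty)$ to the $L^2$ norm of any variable whose $L^4$ norm is at most a power of $1/\theta$. We use this without comment. No estimate distinguishes between the laws of $\xi$ and $\bar\xi$, so whatever we prove for the indices $1,2$ holds uniformly for all indices.

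Let $m_{sc}$ be the Stieltjes transform of the semicircle law, and put $m=m_{sc}(x_0+i0)$. Then
$$|m|=1,\qquad\operatorname{Im}m>0,\qquad x_0+m=-1/m.$$
A superscript $(I)$ means that the rows and columns in $I$ have been removed. The resolvent $G^{(I)}$ is extended by zeros, $m_N=N^{-1}\operatorname{Tr}G$, and $m_N^{(I)}=N^{-1}\operatorname{Tr}G^{(I)}$. Define
$$Z_j=\sum_{k\ne l}h_{jk}G^{(j)}_{kl}h_{lj},\qquad\psi(a)=\frac{am^3}{1-am^2},\qquad\Xi=\frac2{1-m^2}\sum_{j<l}\psi(|h_{jl}|^2)^\circ.$$
The function $2\psi/(1-m^2)$ also occurs in the macroscopic covariance of [18]. Since $m^2\notin[0,\infty)$, we have $|\psi(a)|\asymp\min(1,a)$ for $a\ge0$, and hence
$$cv-C\le\mathbb E|\Xi|^2\le Cv.\tag{3.1}$$

The goal of this section is the following.

**Proposition 3.1.** *We have $\|\sum_jZ_j\|_2\le Cd$ and*
$$(\operatorname{Tr}G)^\circ=\frac{m^2}{1-m^2}\sum_jZ_j+\Xi+o_2(d+\sqrt v).$$

### 3.1. A priori estimates

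For an index set $I$ let $X=\mathcal H_{I^cI}$, with columns $X_j$, $j\in I$. Schur's formula gives
$$G_{II}=-(\Sigma^I)^{-1},\qquad\Sigma^I=z-\mathcal H_{II}+X^*G^{(I)}X.$$
We write $\sigma_j=\Sigma^{\{j\}}=-1/G_{jj}$ and $\operatorname{Im}\Sigma=(\Sigma-\Sigma^*)/2i$. If $\operatorname{Im}\Sigma\ge c$, then $\|\Sigma^{-1}\|\le1/c$. The Ward identity $GG^*=\operatorname{Im}G/y$ and the formula $G_{kl}-G^{(j)}_{kl}=G_{kj}G_{jl}/G_{jj}$ give the trace norm bound
$$\|G-G^{(I)}\|_{\rm tr}\le|I|/y.\tag{3.2}$$

**Proposition 3.2.** *Fix $\gamma\in(0,1)$. There is $c_0>0$ with the following property. For all $\delta,n>0$ there is $C$ such that, for all $N$ and all $z=E+iy$ with $|E|\le2-\gamma$ and $1/N\le y\le1$,*
$$\mathbb P\big(|m_N(z)-m_{sc}(z)|>\delta\big)\le C(Ny)^{-n},$$
$$\mathbb P\big(\operatorname{Im}\Sigma^I\not\ge c_0/\lambda\big)\le C(\lambda Ny)^{-n}\qquad\text{for }\lambda\ge1,\quad1\le|I|\le(Ny)^{1/4}.$$

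*Proof.* See Appendix A. ∎

A minor of size $N-o(N)$ is a Wigner matrix up to a factor $1-o(1)$. After decreasing $c_0$, we may therefore use the proposition for such minors too. At $z=x_0+w/d$ it gives $\operatorname{Im}\sigma_j\ge c_0$ w.o.p. and, for all $p,n$ and all $t\ge0$,
$$\|1/\operatorname{Im}\sigma_j\|_p+\|G_{jl}\|_p\le C_p,\qquad\|m_N-m\|_p\to0,\qquad\|e^{it\sigma_j}\|_p\le C_{p,n}(1+t)^{-n}.\tag{3.3}$$

### 3.2. Quadratic forms and removal of a row

Let $\mathbb E_j$ denote averaging over row $j$, including $h_{jj}$, and let $Q_j=1-\mathbb E_j$. Put $A=G^{(1)}$ and $h=(h_{j1})_{j\ne1}$. For a matrix $K$ write $Z[K]=\sum_{j\ne l}\bar h_jK_{jl}h_l$, so that $Z_1=Z[A]$.

For large $L$ we use the truncation
$$\hat\xi=\big(\xi-\mathbb E[\xi\mid|\xi|\le L]\big)\mathbf 1_{|\xi|\le L},\qquad\delta_L=\|\xi-\hat\xi\|_2.$$
It satisfies $|\hat\xi|\le2L$ and $\mathbb E[\hat\xi\mid\xi-\hat\xi]=0$, and $\delta_L\to0$ as $L\to\infty$. Let $\hat h$ be the truncated column, and let $\hat Z[K]$ be formed with $\hat h$ in place of $h$.

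A sequence $U_N$ is called *uniformly square integrable* (u.s.i.) if $\lim_{r\to\infty}\limsup_N\mathbb E[|U_N|^2;|U_N|>r]=0$. This property is preserved by sums and by domination. A u.s.i. sequence that tends to zero in probability is $o_2(1)$.

**Lemma 3.3.** *Let $K$ be independent of the first row, and put $\nu=\|K\|_{\rm HS}/N$.*

*(i) We have $\mathbb E_1|Z[K]|^2\le2\nu^2$, $\ \mathbb E_1|Z[K]-\hat Z[K]|^2\le C\delta_L^2\nu^2$ and $\mathbb E_1|\hat Z[K]|^p\le C_{L,p}\nu^p$.*

*(ii) If $\|\nu\|_8=O(a_N)$, then $Z[K]/a_N$ is u.s.i. Moreover $\mathbb E_1[|Z[K]|^2\chi]=o_2(a_N^2)$ whenever $\chi$ is bounded and tends to zero in probability.*

*(iii) We have*
$$\mathbb E_1\Big|\sum_j\big(|h_j|^2-\tfrac1N\big)K_{jj}\Big|\le\frac LN\Big(\sum_j|K_{jj}|^2\Big)^{1/2}+\frac2N\,\mathbb E[|\xi|^2;|\xi|>L]\sum_j|K_{jj}|.$$

*Proof.* The first two bounds in (i) hold because terms with different sets $\{j,l\}$ are orthogonal. The third is the standard moment bound for quadratic forms in bounded independent variables [2, Lemma B.26]. The u.s.i. property follows from (i). So does the inequality
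$$\mathbb E_1[|Z[K]|^2|\chi|]\le C_L\nu^2(\mathbb E_1|\chi|^2)^{1/2}+C\delta_L^2\nu^2,$$
which gives (ii) on letting $N\to\infty$ and then $L\to\infty$. For (iii), bound the part with $|\xi|\le L$ in $L^2$ and the rest in $L^1$. ∎

For $K=A$ we have $\nu^2=\operatorname{Im}m_N^{(1)}/(Ny)$, and $\|\dot A\|_{\rm HS}\le C\|A\|_{\rm HS}$. Hence $Z_1/\sqrt\theta$ and $\dot Z_1/\sqrt\theta$ are u.s.i. Together with (iii) and (3.3), this gives the first statement in
$$\sigma_1\to-1/m\ \text{ in }L^1,\qquad m_N-m_N^{(1)}=-\theta\,\dot\sigma_1/\sigma_1=o_2(\theta).\tag{3.4}$$
The identity in the second statement is the logarithmic derivative of $\det(\mathcal H-z)=-\sigma_1\det(\mathcal H^{(1)}-z)$. The estimate holds because $\dot\sigma_1/\sigma_1$ is bounded, by (3.2), and tends to zero in probability.

For nonreal $z,z'$, a direct computation gives
$$\mathbb E_1Z[A(z)]Z[A(z')]=\frac2{\beta N}\,\frac{m_N^{(1)}(z)-m_N^{(1)}(z')}{z-z'}-\frac2{\beta N^2}\sum_jA_{jj}(z)A_{jj}(z').$$
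By (3.3) and Cauchy's formula, it follows that
$$\mathbb E_1Z_1(w)Z_1(w')=o_2(\theta),\qquad\mathbb E_1Z_1(w)\overline{Z_1(w')}=\frac{2\theta}\beta\,\frac{m-\bar m}{w-\overline{w'}}+o_2(\theta).\tag{3.5}$$

**Lemma 3.4.** *Let $R_1,\dots,R_N$ be square integrable functions of $\mathcal H$. Suppose that $\|Q_lR_j\|_2\le\Delta$ for $l\ne j$, and that averaging over $h_{jj}$ changes $R_j$ by at most $\Delta_0$ in $L^2$. Then*
$$\Big\|\frac1N\sum_jQ_jR_j\Big\|_2^2\le2\Delta^2+\frac{\Delta_0^2}N.$$

*Proof.* The $Q_j$ are commuting orthogonal projections. So for $j\ne l$,
$$|\langle Q_jR_j,Q_lR_l\rangle|=|\langle Q_jQ_lR_j,Q_jQ_lR_l\rangle|\le\Delta^2.$$
Averaging over the single entry $h_{jl}$ changes $R_j$ by at most $\|Q_lR_j\|_2$ in $L^2$. The Efron–Stein inequality therefore gives $\|Q_jR_j\|_2^2\le N\Delta^2+\Delta_0^2$. ∎

To apply this lemma we need to know how $G_{11}$ depends on the second row. Let $\varrho(\sigma,\sigma')=|\sigma-\sigma'|/|\sigma-\overline{\sigma'}|$ be the pseudo-hyperbolic metric on $\mathbb C_+$. It is invariant under $\sigma\mapsto-1/\sigma$.

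**Proposition 3.5.** *We have $\|\varrho(\sigma_1,\sigma_1^{(2)})\|_2\le C\Lambda$. Moreover, with $B=G^{(1,2)}$,*
$$G_{11}-G_{11}^{(2)}=m^2Z[A-B]+\psi(|h_{12}|^2)+o_2(\Lambda).\tag{3.6}$$

*Proof.* See Appendix B. ∎

### 3.3. The self-consistent equation and proof of Proposition 3.1

For a family of random variables $R(t)$, $t\ge0$, put $\|R\|_*=\int_0^\infty(1+t)\|R(t)\|_2\,dt$. Define
$$Y(t)=\frac1N\sum_je^{it\sigma_j},\qquad Y^{(1)}(t)=\frac1N\sum_{j\ne1}e^{it\sigma_j^{(1)}},\qquad V=\|Y^\circ\|_*.$$
Then $V<\infty$ by (3.3), and $m_N=i\int_0^\infty Y(t)\,dt$.

The Schwarz–Pick lemma gives $|e^{it\sigma/2}-e^{it\sigma'/2}|\le2\varrho(\sigma,\sigma')$. Multiplying by $|e^{it\sigma/2}+e^{it\sigma'/2}|$ and using Propositions 3.2 and 3.5, we get
$$\|e^{it\sigma_1}-e^{it\sigma_1^{(2)}}\|_2\le C\Lambda(1+t)^{-3}.$$
This bound and Lemma 3.4, with $\Delta_0=CN^{-1/2}(1+t)^{-3}$, yield
$$\|Y-Y^{(1)}\|_*\le C\Lambda,\qquad\Big\|\frac1N\sum_jQ_je^{it\sigma_j}\Big\|_*\le C\Lambda.\tag{3.7}$$

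**Lemma 3.6.** $\ \big\|(\mathbb E_1e^{it\sigma_1})^\circ-it\,e^{-it/m}m_N^\circ\big\|_*=o(\Lambda+V)$.

*Proof.* By (3.3), the range $t>\theta^{-1/2}$ contributes $O(\theta^\infty)$. We restrict all integrals in $t$ to $t\le\theta^{-1/2}$. Fix $0<\delta<\operatorname{Im}m/2$. By Proposition 3.2 and Markov's inequality, the event
$$\mathcal G=\Big\{|m_N^{(1)}-m|\le\delta,\ \ \frac1N\sum_j|A_{jj}|^2\le2c_0^{-2}\Big\}$$
holds w.o.p. It does not depend on the first row. The constants $c,C$ below do not depend on $\delta$. Put
$$D=\sum_{j\ne1}|h_j|^2A_{jj},\qquad\varphi_j=\mathbb E_1e^{it|h_j|^2A_{jj}},\qquad U=\sum_{j\ne1}(\varphi_j-1),$$
so that $\sigma_1=z-h_{11}+D+Z_1$. Note that $|\varphi_j-1|\le t|A_{jj}|/N\le C\theta^{1/2}$.

By convexity, $\mathbb Ee^{-s|\xi|^2}\le1-cs$ for $0\le s\le1$. Hence on $\mathcal G$, for all $t\le Ny$,
$$\mathbb E_1e^{-t\operatorname{Im}D}\le e^{-ct},\qquad\operatorname{Re}U\le-ct.\tag{3.8}$$
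Taking $t=Ny$ in the first bound shows that $\operatorname{Im}D\ge c/2$ w.o.p.

*Step 1: removing $h_{11}$ and $Z_1$.* We claim that
$$\|\mathbb E_1e^{it\sigma_1}-e^{itz+U}\|_*=o(\theta).\tag{3.9}$$
Averaging over $h_{11}$ produces a factor $1+O(t^2/N)$, and so an error $O(1/N)=o(\theta)$. Next write
$$e^{it(z+D+Z_1)}=e^{it(z+D)}(1+itZ_1)-\tfrac12t^2e^{-it/m}Z_1^2+\mathcal R.$$
Let $\mathcal G'$ be the event that $z+D$ and $z+D+Z_1$ both have imaginary part at least a suitable $c>0$. It holds w.o.p. Taylor's formula on $\mathcal G'$ and the trivial bound on its complement give
$$|\mathcal R|\le Ce^{-ct}|Z_1|^2\chi+(2+t|Z_1|)\mathbf 1_{\mathcal G'^c},\qquad\chi=\min\big(1,|z+D+1/m|+|Z_1|\big)+\mathbf 1_{\mathcal G'^c}.$$
Since $\chi\to0$ in probability, Lemma 3.3(ii) and the Cauchy–Schwarz inequality give $\|\mathbb E_1\mathcal R\|_*=o(\theta)$. The term in $Z_1^2$ contributes $o(\theta)$ by (3.5).

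For the linear term, independence and $\mathbb Eh_j=0$ give
$$\mathbb E_1[Z_1e^{itD}]=\Big(\prod_k\varphi_k\Big)\sum_{j\ne l}\alpha_jA_{jl}\alpha'_l,\qquad\alpha_j=\varphi_j^{-1}\,\mathbb E_1\big[\bar h_j(e^{it|h_j|^2A_{jj}}-1)\big],$$
where $\alpha'_j$ is defined with $h_j$ in place of $\bar h_j$. Because $\mathbb E[|h_j|\min(1,|h_j|^2)]\le\epsilon/N$, we have $|\alpha_j|+|\alpha_j'|\le C\epsilon(1+t|A_{jj}|)/N$. The off-diagonal part of $A$ has operator norm at most $2/y$. So on $\mathcal G$,
$$|\mathbb E_1[Z_1e^{itD}]|\le C\epsilon^2\theta(1+t)^2e^{-ct}.$$
Finally, $\mathbb E_1e^{itD}=\prod_j\varphi_j=e^U(1+O(t^2/N))$ on $\mathcal G$. This proves (3.9).

*Step 2: the fluctuations of $U$.* Let $\mathcal J(x)=J_1(2\sqrt x)/\sqrt x$, where $J_1$ is the Bessel function. Then $|1-\mathcal J(x)|\le C\min(1,x)$ for $x\ge0$. Termwise integration of the power series shows that
$$e^{-iu/\sigma}-1=-u\int_0^\infty\mathcal J(us)e^{is\sigma}ds,\qquad u\ge0,\quad\sigma\in\mathbb C_+.$$
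Take $u=t|h_j|^2$ and $\sigma=\sigma_j^{(1)}$, average over $h_j$, and sum over $j$. The result is
$$U=itm_N^{(1)}+t\int_0^\infty r(ts)Y^{(1)}(s)\,ds,\qquad r(u)=\mathbb E\big[|\xi|^2\big(1-\mathcal J(u|\xi|^2/N)\big)\big].$$
Here $r$ is deterministic and $|r(ts)|\le C\epsilon(1+t)(1+s)$. By (3.4) and (3.7),
$$\|U^\circ-itm_N^\circ\|_2=(1+t)^2\,o(\Lambda+V).\tag{3.10}$$
Since $\|m_N^\circ\|_2\le V$, we also have $\|U^\circ\|_2\le C(1+t)^2(\Lambda+V)$.

*Step 3: linearization.* The inequality $|e^{iu}-1-iu|\le C\min(|u|,|u|^2)$, valid for $\operatorname{Im}u\ge0$, shows that on $\mathcal G$
$$|U-itm|\le\delta t+C\epsilon(1+t)^2.$$
The number $U_0=\mathbb E[U\mid\mathcal G]$ satisfies this bound and (3.8), and $U_0=\mathbb EU+O(\theta^\infty)$. As $z+m+1/m\to0$, we obtain on $\mathcal G$
$$\big|e^{itz+U}-e^{itz+U_0}-e^{-it/m}(U-U_0)\big|\le C(\delta+o(1))(1+t)^2e^{-ct}|U-U_0|.$$
Centring removes the deterministic terms. By (3.9) and (3.10), the norm in the lemma is thus at most $C(\delta+o(1))(\Lambda+V)$. Since $\delta$ is arbitrary, the lemma follows. ∎

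*Proof of Proposition 3.1.* By Lemma 3.6,
$$Y^\circ(t)=it\,e^{-it/m}m_N^\circ+\frac1N\sum_jQ_je^{it\sigma_j}+R(t),\qquad\|R\|_*=o(\Lambda+V).\tag{3.11}$$
Multiply by $i$ and integrate over $t$. Since $-\int_0^\infty te^{-it/m}dt=m^2$, this gives
$$(1-m^2)m_N^\circ=\frac1N\sum_jQ_jG_{jj}+o_2(\Lambda+V).\tag{3.12}$$
From (3.7) and (3.12) we get $\|m_N^\circ\|_2\le C\Lambda+o(V)$. Inserting this into (3.11) gives $V\le C\Lambda+o(V)$. Hence $V\le C\Lambda$, and the error in (3.12) is $o_2(\Lambda)$.

Now apply Lemma 3.4 to
$$R_j=G_{jj}-m^2Z_j-\sum_{l\ne j}\psi(|h_{jl}|^2).$$
Neither $G_{11}^{(2)}$ nor $Z[B]$ depends on the second row, so (3.6) gives $\Delta=o(\Lambda)$. Also $\Delta_0=O(N^{-1/2})$, because $|\partial G_{jj}/\partial h_{jj}|\le(\operatorname{Im}\sigma_j)^{-2}$. Since $Q_jZ_j=Z_j$, we conclude that
$$\sum_jQ_jG_{jj}=m^2\sum_jZ_j+(1-m^2)\Xi+o_2(N\Lambda).$$
With (3.12), this is the decomposition.

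Finally, $\|A-B\|_{\rm HS}\le1/y$ by (3.2). Lemma 3.3(i) for $K=A-B$, followed by Lemma 3.4, gives
$$\Big\|\sum_jZ_j\Big\|_2\le Cd,\qquad\Big\|\sum_j(Z_j-\hat Z_j)\Big\|_2\le C\delta_Ld.\tag{3.13}$$
Here $\hat Z_1=\hat Z[A]$, the other $\hat Z_j$ are defined likewise, and $C$ does not depend on $L$. ∎

## 4. Convergence in distribution

We now fix $x_0$ and identify the joint law of the two terms in Proposition 3.1.

### 4.1. The characteristic function

**Proposition 4.1.** *If $v=O(d^2)$, then $T_N=S_N-\Xi/d$ converges in law to $S$ and is asymptotically independent of $\Xi/d$.*

*Proof.* By Proposition 3.1, the holomorphic functions $T_N$ are locally uniformly bounded in $L^2$, and hence tight. It remains to treat finite-dimensional distributions.

Truncate at the level $L=d^{1/4}$. Define $\Xi'$ like $\Xi$, but with $\psi(|h_{jl}|^2)\mathbf 1_{|\xi_{jl}|>L}$ in place of $\psi(|h_{jl}|^2)$. Then $\|\Xi-\Xi'\|_2^2\le CL^2=o(d^2)$. We may therefore replace $\Xi$ by $\Xi'$ throughout, including in the definition of $T_N$.

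Fix $w_1,\dots,w_n\in\mathbb C_+$ and $\gamma_0,\dots,\gamma_n\in\mathbb C$. For $|\lambda|\le1$ put
$$F=2\operatorname{Re}\sum_{k=1}^n\gamma_kT_N(w_k),\qquad\mathbf e=\exp\big(i\lambda F+i\operatorname{Re}(\gamma_0\Xi'/d)\big),\qquad\phi_N(\lambda)=\mathbb E\mathbf e.$$
By Proposition 3.1 and (3.13),
$$\mathbb E[\mathbf e\,T_N(w)]=\frac{m^2}{(1-m^2)d}\sum_j\mathbb E[\mathbf e\,\hat Z_j(w)]+o(1).\tag{4.1}$$

To evaluate the term $j=1$, we freeze the large entries of the first row. Put $b=h-\hat h$, and let $\mathcal F$ be the $\sigma$-field generated by $\mathcal H^{(1)}$, $h_{11}$ and $b$. Then $\Xi'$ is $\mathcal F$-measurable and $\mathbb E[\hat Z_1\mid\mathcal F]=0$. We compare $\sigma_1$ with the $\mathcal F$-measurable function
$$\sigma_*=z-h_{11}+b^*Ab+\mathbb E|\hat\xi|^2\,m_N^{(1)}.$$
Their difference is
$$u=\sigma_1-\sigma_*=\hat Z_1+\hat h^*Ab+b^*A\hat h+\sum_j\big(|\hat h_j|^2-\mathbb E|\hat h_j|^2\big)A_{jj}.$$
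Conditioning first on $\mathcal F$ and then on $A$ shows that each mixed term has second moment $O(\delta_L^2\theta)$. The last sum has second moment $O(L^2/N)$. Both are $o(\theta)$, so
$$u=Z_1+o_2(\sqrt\theta),\qquad\dot u=\dot Z_1+o_2(\sqrt\theta).$$

Both $\sigma_1$ and $\sigma_*$ map $\mathbb C_+$ holomorphically into itself. Their logarithmic derivatives are therefore bounded by $1/\operatorname{Im}w$. Also $\sigma_*\to-1/m$ in $L^1$, so $\dot\sigma_*/\sigma_*\to0$ in probability. Since $G_{11}$ is bounded w.o.p. and tends to $m$ in probability, uniform square integrability gives
$$\frac{\dot\sigma_*}{\sigma_*}-\frac{\dot\sigma_1}{\sigma_1}=G_{11}\Big(\dot u-u\frac{\dot\sigma_*}{\sigma_*}\Big)=m\dot Z_1+o_2(\sqrt\theta).$$

Up to a deterministic term, $S_N=d^{-1}\operatorname{Tr}A-\dot\sigma_1/\sigma_1$. Let $\mathbf e_*$ be obtained from $\mathbf e$ by replacing $\sigma_1$ with $\sigma_*$ in this formula. Then $\mathbf e_*$ is $\mathcal F$-measurable. The inequality $|e^{is}-1-is|\le|s|\min(2,|s|)$ and uniform square integrability give
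$$\mathbf e-\mathbf e_*=i\lambda\mathbf e_*\,\Pi+o_2(\sqrt\theta),\qquad\Pi=2\operatorname{Re}\sum_{k=1}^n\gamma_km\dot Z_1(w_k).$$
Consequently,
$$\mathbb E[\mathbf e\hat Z_1]=\mathbb E[(\mathbf e-\mathbf e_*)\hat Z_1]=i\lambda\,\mathbb E[\mathbf e_*\Pi Z_1]+o(\theta).$$

By (3.4), the first row affects $S_N$ by a term that tends to zero in probability. The same is true of $\Xi'/d$, since $\sum_{l\neq1}|\psi(|h_{1l}|^2)|\le C\|h\|^2$. Hence $\mathbf e_*-\mathbb E_1\mathbf e\to0$ in probability. As $\Pi Z_1/\theta$ is uniformly integrable, we may replace $\mathbf e_*$ by $\mathbb E_1\mathbf e$. Differentiating (3.5) in its second argument, we find
$$\mathbb E[\mathbf e\hat Z_1(w)]=i\lambda\phi_N(\lambda)\,\frac{2\theta}\beta\sum_{k=1}^n\bar\gamma_k\frac{\bar m(m-\bar m)}{(w-\bar w_k)^2}+o(\theta).$$
The same holds for every $j$. Since $m^2\bar m(m-\bar m)=m^2-1$, equation (4.1) becomes
$$\mathbb E[\mathbf e\,T_N(w)]=i\lambda\phi_N(\lambda)\sum_{k=1}^n\bar\gamma_k\,\mathcal C(w,w_k)+o(1).$$
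Changing the signs of $\lambda$ and $\gamma_0$ and conjugating gives the corresponding formula for $\overline{T_N(w)}$. Thus, uniformly for $|\lambda|\le1$,
$$\phi_N'(\lambda)=i\,\mathbb E[F\mathbf e]=-\lambda\varsigma^2\phi_N(\lambda)+o(1),\qquad\varsigma^2=2\sum_{k,l=1}^n\gamma_k\bar\gamma_l\,\mathcal C(w_k,w_l).$$
It follows that $\phi_N(1)=e^{-\varsigma^2/2}\phi_N(0)+o(1)$. Here $\varsigma^2$ is the variance of $2\operatorname{Re}\sum_k\gamma_kS(w_k)$, and $\phi_N(0)$ is the characteristic function of $\Xi'/d$. ∎

### 4.2. Proofs of the main theorems

*Proof of Theorems 2.1 and 2.3.* By (2.2),
$$\tilde W_N(\tau)=-\int_0^\tau\operatorname{Re}T_N(i\eta-t)\,dt-\frac\tau d\operatorname{Re}\Xi.\tag{4.2}$$
Using $|m|=1$ and $m+\bar m=-x_0$, one computes
$$\operatorname{Re}\frac{2\psi(a)}{1-m^2}=\frac{x_0a}{(1+a)^2-x_0^2a}.$$
So $\operatorname{Re}\Xi$ is a sum of independent, centred, uniformly bounded variables, with total variance $s_N^2$.

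In case (i) of Theorem 2.3, Lindeberg's theorem gives $\operatorname{Re}\Xi/d\Rightarrow s\mathcal N$. By Proposition 4.1, the first term in (4.2) converges jointly to an independent centred Gaussian process. That process has stationary increments and variance
$$-\frac1\beta\int_0^\tau\!\!\int_0^\tau\frac{dt\,dt'}{(t-t'+2i\eta)^2}=\frac1\beta\log\Big(1+\frac{\tau^2}{4\eta^2}\Big),$$
so it is $\sqrt{2/\beta}\,B_0^{(\eta)}$. Under (2.1) we have $s=0$, which proves Theorem 2.1.

In case (ii), Proposition 3.1 gives $(d/s_N)T_N=o_2(1)$ locally uniformly, and Lindeberg's theorem gives $\operatorname{Re}\Xi/s_N\Rightarrow\mathcal N$. ∎

*Proof of Theorem 2.2.* The sufficiency of (2.1) follows from (3.1) and Proposition 4.1.

Suppose that (2.1) fails. Along a subsequence, $v/d^2\to\ell\in(0,\infty]$, so $v\to\infty$. By (3.1) and Lindeberg's theorem, along a further subsequence $\Xi/\sqrt v$ converges to a nonzero centred Gaussian vector $\Xi_\infty$ in $\mathbb C$. If $\ell=\infty$, Proposition 3.1 shows that $S_N(i)$ is not tight. If $\ell<\infty$, Proposition 4.1 gives $S_N(i)\Rightarrow S(i)+\sqrt\ell\,\Xi_\infty$ with independent summands, and this limit has larger variance than $S(i)$. In neither case does $S_N$ converge to $S$.

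Now assume (2.1). We claim that, for large $N$,
$$\|S_N(w)\|_2\le C/\operatorname{Im}w\qquad\text{for }0<\operatorname{Im}w\le1\text{ and }\operatorname{Re}w\text{ bounded}.\tag{4.3}$$
It suffices to bound $y\|(\operatorname{Tr}G)^\circ\|_2$ along sequences of such points for which $Ny$ either stays bounded or tends to infinity. In the first case, $y|G_{jj}(E+iy)|$ is increasing in $y$, so Proposition 3.2 gives the bound $C\max(Ny,1)$. In the second case, apply Proposition 3.1 with $\operatorname{Re}z$ and $1/y$ in place of $x_0$ and $d$. This gives the bound $C(1+y\sqrt v)\le C'$.

Let $\chi$ be a smooth even cutoff, equal to $1$ near $0$ and supported in $[-1,1]$. Put $\tilde f(s+it)=(f(s)+itf'(s))\chi(t)$. The Helffer–Sjöstrand formula reads
$$\big(\operatorname{Tr}f(d(\mathcal H-x_0))\big)^\circ=\frac2\pi\operatorname{Re}\int_{\mathbb C_+}\bar\partial\tilde f(w)\,S_N(w)\,d^2w.$$
Since $|\bar\partial\tilde f(w)|\le C\operatorname{Im}w$, the strip $\operatorname{Im}w<\delta$ contributes $O(\delta)$ in $L^2$, by (4.3). The rest of the integral converges in law because $S_N\Rightarrow S$. Letting $\delta\to0$, we obtain a centred Gaussian limit that depends only on $f$ and $\beta$. Its variance is therefore the one known for Gaussian entries and $d=N^{1/2}$, which is the stated expression [14, Theorem 2.3 and Remark 2.4]. ∎

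## Appendix A. Proof of Proposition 3.2

Fix $E$ with $|E|\le2-\gamma$; all constants are uniform in $E$. Put $M=Ny$. Let $8c_1$ be the infimum of $\operatorname{Im}m_{sc}$ over $|E|\le2-\gamma$, $0<y\le1$, and put $c_0=c_1/64$. A probability bound $O(M^{-\infty})$ is trivial for bounded $M$, so we take $M$ large when proving one.

**Lemma A.1.** *Let $|I|=k\le M^{1/4}$ and $X=\mathcal H_{I^cI}$. Let $P\ge0$ be deterministic, with $\|P\|\le1/y$ and $c_1\le N^{-1}\operatorname{Tr}P\le5/c_0$. Then $\mathbb P(X^*PX\not\ge c_0)=O(M^{-\infty})$.*

*Proof.* Fix a unit vector $u\in\mathbb C^k$. The coordinates of $\omega=\sqrt NXu$ are independent and centred, with variance one. Their squares are uniformly integrable, uniformly in $u$ and $k$: replacing $\xi$ by $\hat\xi$ gives a variable with fourth moment at most $C_L$, and changes $\omega_j$ by $\delta_L$ in $L^2$.

Condition on the positions and values of the coordinates with $|\omega_j|>r$, and let $\omega'$ be a conditionally independent copy of $\omega$. The coordinates of $\zeta=\omega-\omega'$ are independent, centred and bounded by $2r$. For a large constant $r$, their variances are at least one.

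The function $F(\zeta)=N^{-1/2}\|P^{1/2}\zeta\|$ is convex and $M^{-1/2}$-Lipschitz, and $\mathbb EF^2\ge c_1$. Talagrand's inequality for convex Lipschitz functions of bounded independent variables [25, Theorem 2.1.13] gives $\mathbb P(|F-\mathbb EF|\ge t)\le Ce^{-cMt^2}$. By Jensen's inequality,
$$\mathbb P\big(\|P^{1/2}Xu\|\le\sqrt{c_1}/4\big)^2\le\mathbb P\big(F\le\sqrt{c_1}/2\big)\le Ce^{-cM}.$$

Next, $\mathbb E\|P^{1/2}X\|_{\rm HS}^2\le Ck$, so $\|P^{1/2}X\|\le e^{\sqrt M}$ with probability $1-O(M^{-\infty})$. The unit sphere of $\mathbb C^k$ has a net of mesh $\sqrt{c_1}e^{-\sqrt M}/8$ with $e^{O(M^{3/4})}$ points. A union bound shows that, with probability $1-O(M^{-\infty})$, $\|P^{1/2}Xu\|\ge\sqrt{c_1}/8$ for all unit vectors $u$. ∎

We may assume $\delta\le4c_1$. Put $\ell_N=N^{-1}\sum_j|G_{jj}|$, and define the following events at the point $E+iy$:
$$\Omega(y)=\{|m_N-m_{sc}|\le\delta,\ \ell_N\le2/c_0\},\qquad\Omega'(y)=\{\operatorname{Im}m_N\ge2c_1,\ \ell_N\le4/c_0\}.$$
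Let $\mathcal A(y)=\bigcap_{y\le s\le1}\Omega'(s)$. Since $\operatorname{Im}m_N/y$ decreases and $y|G_{jj}|$ increases with $y$,
$$\Omega(y)\subset\Omega'(s)\qquad\text{for }y/2\le s\le y.\tag{A.1}$$
For $|I|\le M^{1/4}$, the bound (3.2) shows that $\Omega'(y)$ implies
$$\operatorname{Im}m_N^{(I)}\ge c_1,\qquad\frac1N\sum_j|G_{jj}^{(I)}|\le5/c_0.\tag{A.2}$$
This condition involves only $\mathcal H^{(I)}$. Lemma A.1 with $P=\operatorname{Im}G^{(I)}$ therefore gives $\mathbb P(\Omega'(y),\ \operatorname{Im}\Sigma^I\not\ge c_0)=O(M^{-\infty})$.

The matrix $\operatorname{Im}\Sigma^I/y$ is decreasing in $y$ and is at least the identity. Applying the last bound at height $\lambda y$, we get, for $M\ge1$ and $\lambda\ge1$,
$$\mathbb P\big(\mathcal A(y),\ \operatorname{Im}\Sigma^I\not\ge c_0/\lambda\big)=O\big((\lambda M)^{-\infty}\big).\tag{A.3}$$
(If $\lambda y\ge1$, the event is empty.) In particular, $\|G_{jj}\mathbf 1_{\mathcal A(y)}\|_2\le C$.

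**Lemma A.2.** $\ \mathbb P(\mathcal A(y)\setminus\Omega(y))=O(M^{-\infty})$.

*Proof.* Fix a small $\varepsilon>0$ and a set $I$ of size $k=\lfloor M^{1/4}\rfloor$. Condition on a minor $\mathcal H^{(I)}$ that satisfies (A.2), and write $\Sigma^I=z+m_N^{(I)}+R$. Since $N^{-2}\|G^{(I)}\|_{\rm HS}^2\le C/M$, the elementary bounds (i) and (iii) of Lemma 3.3 show that $\mathbb E|R_{jj}|\to0$ uniformly as $M\to\infty$.

Go through the indices $j\in I$ in order, revealing $X_j$ and the entries $h_{jl}$ with $l\in I$, $l\le j$. *Accept* $j$ if $|R_{jj}|\le\varepsilon$ and $|R_{jl}|,|R_{lj}|\le\varepsilon/k$ for every previously accepted $l$. For such an $l$, the conditional second moments of $R_{jl}$ and $R_{lj}$ equal
$$\frac{1+\|G^{(I)}X_l\|^2}N=\frac{\operatorname{Im}\Sigma^I_{ll}}M\le\frac CM.$$
So the conditional probability of rejecting $j$ is at most $\rho=o(1)+Ck^3/(\varepsilon^2M)$, which tends to zero as $M\to\infty$. The probability of more than $\varepsilon k$ rejections is at most $2^k\rho^{\varepsilon k}=O(M^{-\infty})$.

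Thus on $\mathcal A(y)$, outside an event $\mathcal B_I$ of probability $O(M^{-\infty})$, we have $\|G_{II}\|\le1/c_0$ and
$$R=R'+R'',\qquad\|R'\|\le2\varepsilon,\qquad\operatorname{rank}R''\le2\varepsilon k.$$
The matrix $G_{II}R=-1-(z+m_N^{(I)})G_{II}$ has bounded norm, and hence so does $G_{II}R''$. It follows that $|\operatorname{Tr}G_{II}R|\le C\varepsilon k$. Using (3.2) to replace $m_N^{(I)}$ by $m_N$, we obtain
$$\Big|1+(z+m_N)\frac1k\sum_{j\in I}G_{jj}\Big|\le C\varepsilon,\qquad\frac1k\sum_{j\in I}|G_{jj}|\le\frac1{c_0}.$$

Now average over all sets $I$ of size $k$. By (A.3) and the Cauchy–Schwarz inequality, the contribution of the sets for which $\mathcal B_I$ occurs has expectation $O(M^{-\infty})$ on $\mathcal A(y)$. By Markov's inequality, on $\mathcal A(y)$ and outside an event of probability $O(M^{-\infty})$,
$$|1+zm_N+m_N^2|\le C\varepsilon,\qquad\ell_N\le2/c_0.$$
Finally, $1+zm_N+m_N^2=(m_N-m_{sc})(m_N+m_{sc}+z)$, and the second factor has imaginary part at least $8c_1$. For small $\varepsilon$ this gives $|m_N-m_{sc}|\le\delta$. ∎

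*Proof of Proposition 3.2.* At height one we have $\ell_N\le1$, and $\mathbb Em_N\to m_{sc}$ uniformly in $E$ by the semicircle law. Azuma's inequality, applied row by row with (3.2), gives $\mathbb P(\Omega(1)^c)\le Ce^{-cN}$.

Put $y_r=\min(2^ry,1)$ for $r=0,1,\dots$. Suppose that $\Omega(1)$ holds and $\Omega(y)$ fails. Then there is a largest $r$ for which $\Omega(y_r)$ fails, and $\mathcal A(y_r)$ holds by (A.1). Lemma A.2 therefore gives
$$\mathbb P(\Omega(y)^c)\le Ce^{-cN}+C\sum_{r\ge0}(2^rM)^{-n}+CN^{-n}\le CM^{-n}.$$
This is the first assertion. Combined with Lemma A.1, it gives the second assertion for $\lambda=1$. The general case follows by passing to height $\lambda y$, as in (A.3). ∎

## Appendix B. Proof of Proposition 3.5

We return to the notation of Section 3. Put $k=\lfloor\theta^{-1/5}\rfloor$, and let
$$\Gamma_r=\max\big\{\mathbb E|G^{(T)}_{jl}|^4:\ |T|\le r,\ j\ne l\big\}.$$
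Only values $r=O(k^2)=o(N)$ will occur, so $\Gamma_r\le C$ by (3.3).

### A fourth moment bound

Say that a random vector $\zeta$ of length at most $N$ has *type $s$* if its coordinates are independent and
$$|\mathbb E\zeta_j|\le\sqrt s/N,\qquad\mathbb E|\zeta_j|^2\le s/N,\qquad\mathbb E|\zeta_j|^4\le Cv/N^2.$$
A tilde will denote the truncation $\tilde h_{jl}=h_{jl}\mathbf 1_{|h_{jl}|\le1}$. A column truncated in this way has type $1$. For $\zeta$ of type $s$ and deterministic $u$, separating the mean and expanding gives
$$\mathbb E|\zeta^*u|^4\le C\Big(\frac{s\|u\|^2}N\Big)^2+\frac{Cv}{N^2}\sum_j|u_j|^4\le\frac{C(s^2+\epsilon)}N\sum_j|u_j|^4.$$

Let $\zeta$ have type $s$, let $\zeta'$ have type $1$, and suppose that $\zeta$, $\zeta'$ and $G^{(T)}$ are independent, with $|T|\le r$. The first inequality, the Ward identity and (3.3) give $\mathbb E|(G^{(T)}\zeta')_j|^4\le C(\Lambda^2+\epsilon\Gamma_r)$. The second inequality then gives
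$$\mathbb E|\zeta^*G^{(T)}\zeta'|^4\le C(s^2+\epsilon)(\Lambda^2+\epsilon\Gamma_r).\tag{B.1}$$
The same bound holds with $\zeta$ and $\zeta'$ exchanged.

### Clusters of large entries

Join $j\ne l$ by an edge if $|h_{jl}|>1$. Edges occur independently, with probability $p_N\le v/N^2$. In particular $p_N\le\Lambda^2$ and $Np_N\le\epsilon$. Let $\mathcal E$ be the event that neither $1$ nor $2$ is joined to an index outside $\{1,2\}$. It is independent of $h_{12}$, and $\mathbb P(\mathcal E^c)\le2\epsilon$. Put
$$\Theta=\varrho(G_{11},G_{11}^{(2)})+\min(1,|G_{12}|^2)\le2.$$

**Lemma B.1.** *We have $\mathbb E\Theta^2\le C\Lambda^2$ and $\mathbb E[\Theta^2;\mathcal E^c]=o(\Lambda^2)$. The same holds for minors with one row and column removed. Moreover $\Gamma_2\le C\Lambda^2$.*

*Proof.* Counting paths shows that $1$ and $2$ lie in the same component with probability at most $2p_N$. The probability that this happens and $\mathcal E$ fails is at most $C\epsilon p_N$. Counting spanning trees gives
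$$\sum_{I\ni1,\ |I|=n}\mathbb P(\text{the graph induced on }I\text{ is connected})\le\frac{N^{n-1}}{(n-1)!}\,n^{n-2}p_N^{n-1}\le(e\epsilon)^{n-1}.\tag{B.2}$$
So the components of $1$ and $2$ have size at most $k$ w.o.p.

Suppose that these components are disjoint sets $I\ni1$ and $J\ni2$, each of size at most $k$. Put $\Sigma=\Sigma^{I\cup J}$, and suppose that $\operatorname{Im}\Sigma\ge c_0$. Schur's formula gives
$$G_{II}=-(\Sigma_{II}-K)^{-1},\qquad K=\Sigma_{IJ}\Sigma_{JJ}^{-1}\Sigma_{JI},\qquad G_{IJ}=-G_{II}\Sigma_{IJ}\Sigma_{JJ}^{-1}.$$
The function $u\mapsto-[(\Sigma_{II}-uK)^{-1}]_{11}$ maps the disc $|u|<c_0/\|K\|$ into $\mathbb C_+$. By the Schwarz lemma,
$$\varrho(G_{11},G_{11}^{(J)})\le\|K\|/c_0\le c_0^{-2}\|\Sigma_{IJ}\|\,\|\Sigma_{JI}\|.$$
(The first inequality is trivial if $\|K\|\ge c_0$.) Replacing $J$ by $J\setminus\{2\}$ in the definition of $K$ gives the same bound for $\varrho(G_{11}^{(2)},G_{11}^{(J)})$. Therefore, on the event that the components are $I$ and $J$,
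$$\Theta^2\le C|I||J|\sum_{j\in I,\,l\in J}\big(|\Sigma_{jl}|^4+|\Sigma_{lj}|^4\big)+4\cdot\mathbf 1_{\operatorname{Im}\Sigma\not\ge c_0}.\tag{B.3}$$

On this event, $\Sigma_{jl}=-\tilde h_{jl}+\tilde X_j^*G^{(I\cup J)}\tilde X_l$ for $j\in I$ and $l\in J$, and likewise for $\Sigma_{lj}$. Substitute these expressions into (B.3). The right side is then independent of the entries inside $I$ and inside $J$. By (B.1) and Proposition 3.2, its expectation is at most $C|I|^2|J|^2(\Lambda^2+\epsilon\Gamma_{2k})$.

Multiply by the probability that $I$ and $J$ are each connected, and sum over $I$ and $J$ using (B.2). On $\mathcal E^c$ only terms with $|I|+|J|\ge3$ occur, and these carry an extra factor $\epsilon$. We obtain
$$\mathbb E\Theta^2\le C(\Lambda^2+\epsilon\Gamma_{2k}),\qquad\mathbb E[\Theta^2;\mathcal E^c]\le C\epsilon(\Lambda^2+\epsilon\Gamma_{2k})+O(\theta^\infty).\tag{B.4}$$

The same argument applies to a minor with at most $r$ indices removed, with $\Gamma_{r+2k}$ in place of $\Gamma_{2k}$. Since $|G_{12}|\le1/c_0$ w.o.p., we have $\mathbb E|G_{12}|^4\le C\mathbb E\Theta^2+O(\theta^\infty)$. Hence, for large $N$,
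$$\Gamma_r\le C\Lambda^2+\tfrac12\Gamma_{r+2k}\qquad\text{for }r\le3k^2.$$
Iterating $k$ times gives $\Gamma_{2k+1}\le C\Lambda^2+C2^{-k}\le C\Lambda^2$. Inserting this into (B.4) completes the proof. ∎

Lemma B.1 contains the first assertion of Proposition 3.5. Since $|g-g'|\le\varrho(g,g')(|g|+|g'|)$, it also gives
$$\|G_{11}-G_{11}^{(2)}\|_2\le C\Lambda,\qquad(G_{11}-G_{11}^{(2)})\mathbf 1_{\mathcal E^c}=o_2(\Lambda).\tag{B.5}$$

### Proof of (3.6)

Put $a=|h_{12}|^2$, $g_1=G_{11}^{(2)}$, $g_2=G_{22}^{(1)}$ and
$$\mathcal X=G_{11}-g_1-\psi(a)-m^2Z[A-B].$$
We show that $\mathcal X/\Lambda$ tends to zero in probability and is u.s.i. By (3.2) and Lemma 3.3, $Z[A-B]/\theta$ is u.s.i.

*Convergence in probability.* Let $\kappa_j=A_{jj}-B_{jj}$. Then
$$G_{11}-g_1=G_{11}g_1\,(\sigma_1-\sigma_1^{(2)})=G_{11}g_1\Big(Z[A-B]+\sum_j|h_j|^2\kappa_j\Big).$$
Applying (3.2), (3.4) and (B.5) to $\mathcal H^{(1)}$ gives
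$$\sum_j|\kappa_j|\le Cd,\qquad\sum_j\kappa_j=o_2(d),\qquad\mathbb E\sum_j|\kappa_j|^2\le C(1+N\Lambda^2)=o(d^2).$$
By Lemma 3.3(iii), $\theta^{-1}\sum_j|h_j|^2\kappa_j\to0$ in probability. Also $G_{11}g_1\to m^2$ in probability, and $\mathbb E|\psi(a)|\le C/N=o(\theta)$. Hence $\mathcal X/\theta\to0$ in probability, and so does $\mathcal X/\Lambda$.

*Uniform square integrability.* It remains to treat $G_{11}-g_1-\psi(a)$. On $\mathcal E^c$ this variable is $o_2(\Lambda)$, by (B.5) and the independence of $a$ and $\mathcal E$.

Let $X_1,X_2$ be the first two columns of $\mathcal H$ without their first two entries. Put $q=X_1^*BX_2$ and $q'=X_2^*BX_1$. Schur's formula gives
$$\sigma_1=\sigma_1^{(2)}+g_2(h_{12}-q)(h_{21}-q').$$
We compare $G_{11}$ with
$$g=-\frac1{\sigma_1^{(2)}+ag_2}=\frac{g_1}{1-ag_1g_2}.$$
With overwhelming probability, $G_{11}$, $g_1$, $g_2$ and $g$ are all bounded by $1/c_0$. On that event,
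$$|G_{11}-g|\le C\big(|qq'|+|h_{12}|(|q|+|q'|)\big),\tag{B.6}$$
$$|g-g_1-\psi(a)|\le C\min(1,a)\,\min\big(1,|g_1-m|+|g_2-m|\big).\tag{B.7}$$
To see (B.7), note that $g-g_1=ag_1^2g_2/(1-ag_1g_2)$. In a fixed neighbourhood of $(m,m)$, this is a holomorphic function of $(g_1,g_2)$ bounded by $C\min(1,a)$, and its value at $(m,m)$ is $\psi(a)$. Away from $(m,m)$ it suffices that $|g-g_1|=a|gg_1g_2|\le C\min(1,a)$.

The variables $g_1,g_2,q,q'$ are independent of $h_{12}$. So the right side of (B.7) is $o_2(\sqrt v/N)$, and $|h_{12}|(|q|+|q'|)$ has $L^2$ norm $O(\sqrt{\theta/N})=o(\theta)$. Only the term $|qq'|\mathbf 1_{\mathcal E}$ in (B.6) is left.

On $\mathcal E$ we have $q=\tilde q:=\tilde X_1^*B\tilde X_2$. Fix $L$ and let $\hat q=\hat X_1^*B\hat X_2$. The moment bound for quadratic forms in bounded variables gives $\|\hat q\|_8\le C_L\sqrt\theta$. For large $N$, the vectors $\hat X_j$ have type $1$, and the vectors $\tilde X_j-\hat X_j$ have type $2\delta_L^2+2\epsilon$. By (B.1) and the bound $\Gamma_2\le C\Lambda^2$,
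$$\limsup_{N\to\infty}\Lambda^{-2}\,\mathbb E|\tilde q-\hat q|^4\le C\delta_L^4.$$
Letting $L\to\infty$ shows that $|\tilde q|^2/\Lambda$ is u.s.i. The same argument applies to $q'$, so $|qq'|\mathbf 1_{\mathcal E}/\Lambda$ is u.s.i. Hence $\mathcal X=o_2(\Lambda)$, which is (3.6). ∎
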